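\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\title{Minimax estimation of the dependence graph density\\ of binary graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ binary chains, each excitatory or inhibitory, which interact in mean field along a hidden directed Erd\H os--R\'enyi graph of density $p$ and are observed at $T$ successive times. Chevallier, L\"ocherbach and Ost estimated $p$ at rate $N^{-1/2}+N^{1/2}/T+(\log T/T)^{1/2}$, assuming a known fraction of excitatory chains and an invertibility condition, and left optimality open. We prove that the minimax rate is
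\[
\min\Big\{1,\ \frac{\sqrt N}{T}+\frac1{\sqrt N},\ \frac NT+\frac1N\Big\}
\]
for all $N$ and $T$, with no logarithmic factor. An explicit estimator attains it without either assumption and without a tuning parameter. For $T\gg\sqrt N$ we also find the exact asymptotic minimax quadratic risk, outside the two windows $T\asymp N$ and $T\asymp N^2$. The upper bounds rest on the decay of cumulants of all orders. The lower bounds rest on a comparison of the system with a Gaussian shift experiment.
\end{abstract}

\section{Introduction}

In a large interacting system, such as a network of neurons, one can often record the activity of the components but not the graph along which they interact. If this graph is dense and each interaction is weak, recovering its edges takes a very long record, and a more realistic target is its density. \citet{DF} estimated the density for $N$ Hawkes processes on an Erd\H os--R\'enyi graph. Their rate is $N^{-1/2}+N^{1/2}/m_T$ up to a correction factor, where $m_T$ is the mean number of events per process. Partial observation and central limit theorems for that model are treated by \citet{Liu} and \citet{LXZ}.

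We work with the discrete time model of \citet{CLO}, which allows inhibition. The set $[N]=\{1,\dots,N\}$ is split into excitatory components $\mathcal P_+$ and inhibitory components $\mathcal P_-$, in proportions $r_\pm=|\mathcal P_\pm|/N$. The graph is a matrix $\theta$ with i.i.d.\ $\mathrm{Ber}(p)$ entries. If the current configuration is $x\in\{0,1\}^N$, component $i$ emits a signal at the next time with probability
\begin{equation}\label{eq:q}
q_i(x)=\mu+\frac{1-\lambda}{N}\Big(\sum_{j\in\mathcal P_+}\theta_{ij}x_j+\sum_{j\in\mathcal P_-}\theta_{ij}(1-x_j)\Big).
\end{equation}
\citet{CLO} estimate $(\mu,\lambda,p)$ at rate $N^{-1/2}+N^{1/2}/T+(\log T/T)^{1/2}$. Their method requires $r_+$ to be known. When $r_+<1/2$ it also requires a condition on the unknown parameters, which selects one of two solutions of a moment equation. On the basis of simplified binomial models they suggest that this rate may be nearly optimal, and they leave the question open. They also ask whether the knowledge of $r_+$ can be dispensed with.

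Later work has other aims. \citet{CO} recover most of the partition when $T\gg N$, up to logarithms, and show that this condition is nearly necessary. \citet{Coelho} describe the means and covariances of a block model variant.

\paragraph*{Problem formulation}
How accurately can $p$ be estimated from $X_1,\dots,X_T$, as a function of $N$ and $T$, when $\mu$, $\lambda$, $\theta$, the partition and the proportions $r_\pm$ are all unknown?

\medskip
We determine the minimax rate for every $N$ and $T$. The rate of \citet{CLO}, with its logarithm removed, is optimal for $\sqrt N\le T\le N^{3/2}$. Beyond $N^{3/2}$ it is not optimal: the error decreases again and reaches order $1/N$ at $T=N^2$, as if the graph were observed. Neither the value of $r_+$ nor an invertibility condition is needed, even when $T\ll N$ and the partition cannot be recovered. We also find the exact constant in the minimax risk when $T\gg\sqrt N$, except for $T\asymp N$ and $T\asymp N^2$. In those two windows we obtain the rate only.

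The gain beyond $N^{3/2}$ comes from the dispersion of the lag-one covariances. \citet{CO} showed that these covariances reflect the individual entries of $\theta$. The link between dispersion of covariances and dispersion of synaptic weights is known in neuroscience \citep{DDH}. Our statistic is a relative of the moment estimators of signal strength in regression \citep{HE,Dicker}. The comparison behind the lower bounds is in the spirit of the ``less noisy'' order of \citet{KM}; see \citet{Kunisky} for a related comparison of exponential families. Other borrowed tools are credited where they are used.

\section{Model definition, notation and main results}

\paragraph*{Model definition}
Given $\theta$, the process $(X_t)_{t\in\Z}$ is the stationary Markov chain on $\{0,1\}^N$ whose coordinates $X_{i,t}$ are, given the past, independent with laws $\mathrm{Ber}(q_i(X_{t-1}))$. The parameter $(\mu,\lambda,p)$ belongs to a fixed compact subset $\K$ of
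\[
\Lambda=\{(\mu,\lambda,p)\in(0,1)^3:\mu<\lambda\}.
\]
We assume that $\K$ has nonempty interior. The partition is deterministic and arbitrary, and one of its sets may be empty. Throughout, $T\ge4$.

\paragraph*{Notation}
We write $\E_\theta$ for expectation given $\theta$, and $\E$ for the full expectation. Fix $\delta>0$ such that $\mu,\lambda-\mu,1-\lambda,p,1-p\ge\delta$ on $\K$. The letter $K$ denotes constants depending only on $\K$ and on any indicated subscript. We write $U=O_*(r)$ if $\E|U|^n\le K_nr^n$ for every $n\ge1$. The Euclidean norm of a vector or tensor is $|\cdot|$. The operator and Frobenius norms of a matrix are $\|\cdot\|$ and $\|\cdot\|_F$. A bar denotes the mean of the entries, and $\odot$ is the entrywise product. Set
\begin{gather*}
a=1-\lambda,\qquad b=ap,\qquad \tau=a^2p(1-p),\qquad \rho=r_+-r_-,\\
m=\frac{\mu+br_-}{1-b\rho},\qquad \sigma^2=m(1-m),\qquad c=r_+m^2+r_-(1-m)^2 .
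\end{gather*}
The weights $w_{ij}=a\theta_{ij}$ have mean $b$ and variance $\tau$, and
\begin{equation}\label{eq:inv}
p=\frac{b^2}{b^2+\tau},\qquad a=b+\frac\tau b,\qquad \frac{\partial p}{\partial\tau}=-\frac1{a^2}.
\end{equation}
Both $m$ and $q_i(x)$ lie in $[\delta,1-\delta]$. Our results involve the quantities
\begin{gather*}
\psi=\min\Big\{1,\frac{\sqrt N}T+\frac1{\sqrt N},\frac NT+\frac1N\Big\},\qquad \psi_0=\frac1{\sqrt T}+\frac1N,\\
\I_1=\frac N2\Big(\tau+\frac{N\sigma^2}{cT}\Big)^{-2},\qquad \I_2=\frac{T^2}{2N^2},\qquad \I=\I_1+\I_2,\qquad V=\frac1{a^4\I}+\frac{p(1-p)}{N^2}.
\end{gather*}
One always has $\psi_0\le2\psi$. For $T\ge\sqrt N$ one has $V\asymp\psi^2$.

\paragraph*{Main results}
Let $Z_t=X_t-\overline X_t1_N$ and $\mathcal T=\{(s,t):2\le s,\ s+2\le t\le T\}$. We use five statistics:
\begin{gather*}
\hat m=\frac1T\sum_{t=1}^T\overline X_t,\qquad
\hat\gamma_k=\frac N{T-k}\sum_{t=k+1}^T(\overline X_t-\hat m)(\overline X_{t-k}-\hat m)\quad(k=0,1),\\
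\hat v=\frac1{|\mathcal T|}\sum_{(s,t)\in\mathcal T}\langle Z_s,Z_t\rangle,\qquad
\hat e=\frac1{|\mathcal T|}\sum_{(s,t)\in\mathcal T}\langle Z_s,Z_t\rangle\langle Z_{s-1},Z_{t-1}\rangle .
\end{gather*}
From the first three, define $\hat\sigma^2=\hat m(1-\hat m)$ and
\[
\hat b=\Big[\Big(\frac{\hat\gamma_0}{\hat\sigma^2}-1\Big)\Big(1-\frac{\hat\gamma_1^2}{\hat\gamma_0^2}\Big)\Big]^{1/2},\quad
\hat\rho=\frac{\hat\gamma_1}{\hat\gamma_0\hat b},\quad
\hat r_\pm=\frac{1\pm\hat\rho}2,\quad
\hat c=\hat r_+\hat m^2+\hat r_-(1-\hat m)^2 .
\]
The last two give estimators of $\tau$, which we combine:
\[
\hat\tau_1=\frac{\hat v}{\hat c},\qquad \hat\tau_2=\frac{\hat e-\hat v^2}{\hat\sigma^4},\qquad
\hat\tau=\frac{\hat\I_1\hat\tau_1+\I_2\hat\tau_2}{\hat\I_1+\I_2}.
\]
Here $\hat\I_1$ is $\I_1$ evaluated at $(\hat\tau_1,\hat\sigma^2,\hat c)$. Finally, put
\[
\hat p=\frac{\hat b^2}{\hat b^2+\hat\tau},\qquad \hat\lambda=1-\hat b-\frac{\hat\tau}{\hat b},\qquad \hat\mu=\hat m(1-\hat b\hat\rho)-\hat b\hat r_- .
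\]
Each of the outputs $\hat p,\hat\lambda,\hat\mu,\hat r_+$ is projected onto $[0,1]$, and is set to $1/2$ if its formula is undefined.

\begin{theorem}[Minimax rate]\label{thm:rate}
The following hold for all $N$, all $T$ and every partition.
\begin{enumerate}
\item[(i)] For every $(\mu,\lambda,p)\in\K$,
\[
|\hat p-p|+|\hat\lambda-\lambda|=O_*(\psi),\qquad |\hat\mu-\mu|+|\hat r_+-r_+|=O_*(\psi_0).
\]
\item[(ii)] Every estimator $\tilde p$ based on $X_1,\dots,X_T$, even one that is given the partition and $\mu$, satisfies
\[
\sup_{\K}\P\big(|\tilde p-p|\ge\psi/K\big)\ge\tfrac13 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Exact constant]\label{thm:sharp}
Let $N\to\infty$ and $T/\sqrt N\to\infty$. Suppose that each of $T/N$ and $T/N^2$ tends to $0$ or to $\infty$. Then, for any sequence of partitions,
\[
\inf_{\tilde p}\ \sup_{\K}\ \frac{\E(\tilde p-p)^2}{V}\longrightarrow1 .
\]
The infimum is over all estimators, which may use the partition. The limit is attained without it: by $\hat p$ if $T/N^2\to0$, and by the estimator $p^\star$ of Appendix~\ref{app:long} if $T/N^2\to\infty$.
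\end{theorem}

In the interior of the four regimes, the minimax quadratic risk is therefore equivalent to the following.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c|c}
\sqrt N\ll T\ll N&N\ll T\ll N^{3/2}&N^{3/2}\ll T\ll N^2&N^2\ll T\\ \hline
\dfrac{2\sigma^4N}{a^4c^2T^2}&\dfrac{2p^2(1-p)^2}{N}&\dfrac{2N^2}{a^4T^2}&\dfrac{p(1-p)}{N^2}
\end{array}
\]
Theorem~\ref{thm:sharp} also covers the transition $T\asymp N^{3/2}$.

\subsection{Linear form of the model}

Put $m_+=m$ and $m_-=1-m$. For $j\in\mathcal P_\pm$ let $\chi_j=\pm1$ and $\tilde m_j=m_\pm$. Let $u=1_N/\sqrt N$, $\tilde u=\chi/\sqrt N$ and $P=\Id-uu^\top$, so that $Z_t=PX_t$. Define
\[
A_{ij}=\frac{w_{ij}\chi_j}N,\qquad W=A-bu\tilde u^\top,\qquad h_i=\sum_j\tilde m_j(w_{ij}-b),\qquad \beta=\frac hN=W(\chi\odot\tilde m).
\]
Since $m=\mu+b(r_+m_++r_-m_-)$, formula \eqref{eq:q} becomes
\begin{equation}\label{eq:lin}
q(x)=m1_N+\beta+A(x-m1_N).
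\end{equation}
We have $|A_{ij}|\le a/N$ and $\|A\|\le a$. The entries of $NW$ are independent, centered and bounded, so $\P(\sqrt N\|W\|>K+x)\le2e^{-Nx^2/K}$ \citep[Theorem 4.4.5]{Ver}. In particular $\|W\|=O_*(N^{-1/2})$.

We write
\[
m^N=\E_\theta X_0,\quad Y_t=X_t-m^N,\quad \Sigma=\E_\theta Y_0Y_0^\top,\quad g=Pm^N,\quad C_k=PA^k\Sigma P .
\]
By \eqref{eq:lin}, $\E_\theta Y_kY_0^\top=A^k\Sigma$. Thus $g$ is the mean of $Z_t$ given $\theta$, and $C_k$ is its lag-$k$ covariance.

\subsection{Heuristics for the estimators}

This subsection and the next are not used in the proofs. If $W$ is neglected, $\sqrt N\,\overline X_t$ has variance and lag-one covariance
\begin{equation}\label{eq:gamma}
\gamma_0=\sigma^2\Big(1+\frac{b^2}{1-b^2\rho^2}\Big),\qquad \gamma_1=b\rho\,\gamma_0 .
\end{equation}
Together with $m$, these determine $b$ and $\rho$. The temporal variance of \citet{CLO} estimates only the combination $\gamma_0(\gamma_0+\gamma_1)/(\gamma_0-\gamma_1)$, which explains their two additional assumptions.

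The variance $\tau$ can be seen in two places. The first is the dispersion of the $N$ means, $|g|^2\approx c\tau$. It is measured by $\hat v$, a variant of the spatial variance of \citet{CLO}, and it cannot give a precision better than $N^{-1/2}$. The second is the dispersion of the $N^2$ lagged covariances, $\|C_1\|_F^2\approx\sigma^4\tau$. It is measured by $\hat e-\hat v^2$. Its sampling error $N/T$ is larger, but it fluctuates only by $1/N$ with the graph.

\subsection{Heuristics for the lower bound}

By \eqref{eq:lin}, each $X_{i,t}$ is a noisy linear measurement of $(h_i,w_{i1},\dots,w_{iN})$ in a direction determined by the past. We show that the whole record carries no more information than one Gaussian observation of these vectors, with precision of order $(T+N)/N^2$ per coordinate. We then vary $\tau$ with $b$ and $\mu$ fixed.

One difficulty remains near $T=N^2$. The variables $h_i$ may live on a lattice, which moves at speed of order $N$ when $p$ varies. We therefore compare only values of $p$ for which the lattice has moved by a whole number of steps, and we join them by an artificial path that cancels this translation.

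\paragraph*{Organization of the rest of the paper}
Section~\ref{sec:cum} gives the cumulant bounds. Section~\ref{sec:key} states four propositions and deduces the theorems from them. The propositions are proved in Appendices~\ref{app:env}--\ref{app:lower}.

\section{Decay of cumulants}\label{sec:cum}

A site is a pair $z=(i,t)$, and $\kappa$ denotes a joint cumulant given $\theta$. Put $\alpha=1-\delta/2>a$. The next lemma plays the role of the covariance bounds that \citet{CLO} obtained for up to four sites from coalescing random walks.

\begin{lemma}\label{lem:cum}
Suppose that the list $z_1,\dots,z_k$ contains $d$ distinct sites, and that its largest and smallest times differ by $\ell$. Then, for every $\theta$,
\[
|\kappa(X_{z_1},\dots,X_{z_k})|\le K_kN^{1-d}\alpha^\ell .
\]
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Suppose first that $z_1=z_2=z$, and let $R$ be the rest of the list. Since $X_z^2=X_z$, the product formula of \citet{LS} gives
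\[
\kappa(X_z,X_z,X_R)=\kappa(X_z,X_R)-\sum_{R_1\sqcup R_2=R}\kappa(X_z,X_{R_1})\,\kappa(X_z,X_{R_2}).
\]
All cumulants on the right have order less than $k$. In each product, the numbers of distinct sites add up to at least $d+1$, and the time spans add up to at least $\ell$. The bound follows.

Now suppose that the sites are distinct and that $z_1=(i,t)$ has the largest time. The variable $X_{z_1}-q_i(X_{t-1})$ is centered given $X_{z_2},\dots,X_{z_k}$, so its joint cumulant with them vanishes. Hence
\[
\kappa(X_{z_1},\dots,X_{z_k})=\sum_jA_{ij}\,\kappa(X_{j,t-1},X_{z_2},\dots,X_{z_k}).
\]
The new lists have spans between $\ell-1$ and $\max(\ell,1)$. At most $k-1$ of them have a repeated site, and these are covered by the first case. For $L\ge1$, let $M_L<\infty$ be the maximum of $\alpha^{-\ell}|\kappa|$ over lists of $k$ distinct sites with $\ell\le L$. We obtain $M_L\le(a/\alpha)M_L+K_kN^{1-k}$, which bounds $M_L$ uniformly in $L$.
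\end{proof}

Each additional distinct site has $N$ possible spatial positions, and $\alpha^\ell$ is summable over the times. Hence, for a nonempty list $\mathbf z$ of length $k$ with $d$ distinct sites,
\begin{equation}\label{eq:sum}
\sum_{z'_1,\dots,z'_l}|\kappa(X_{\mathbf z},X_{z'_1},\dots,X_{z'_l})|\le K_{k,l}N^{1-d}.
\end{equation}

For a polynomial $f$ in finitely many of the $X_z$, let
\[
f^{(k)}=\E_\theta\nabla^kf(X),\qquad [f]=\sum_{k\ge1}|f^{(k)}|,
\]
where $\nabla^kf$ is the tensor of partial derivatives of order $k$. We call $f$ multilinear if it has degree at most one in each variable.

\begin{lemma}\label{lem:poly}
Let $f$ and $f'$ have degree at most $4$.
\begin{enumerate}
\item[(i)] For every $n$, $\E_\theta|f-\E_\theta f|^n\le K_n[f]^n$. The same bound holds for polynomials in independent variables bounded by $1$.
\item[(ii)] Suppose that $f$ and $f'$ are multilinear and are polynomials in $(PX_t)_t$. Then
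\[
\Big|\cov_\theta(f,f')-\sum_{k\ge1}\frac{\sigma^{2k}}{k!}\langle f^{(k)},f'^{(k)}\rangle\Big|\le K(N^{-1/2}+\Delta_\theta)[f][f'],
\]
where $\Delta_\theta=\|C_0-\sigma^2P\|+2\sum_{k\ge1}\|C_k\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the diagram formula for Appell polynomials \citep{GS,LM} in the form
\begin{equation}\label{eq:diagram}
\E_\theta\prod_{r=1}^nf_r=\sum_{k_1,\dots,k_n\ge0}\frac1{k_1!\cdots k_n!}\sum_\pi\sum_{\mathbf z_1,\dots,\mathbf z_n}\prod_rf_r^{(k_r)}(\mathbf z_r)\prod_{B\in\pi}\kappa(X_{\mathbf z_B}).
\end{equation}
Here $\mathbf z_r$ is a list of $k_r$ sites, and $\pi$ ranges over the partitions of the $\sum_r k_r$ positions in which every block meets at least two lists. To check \eqref{eq:diagram}, let $\Psi$ be the cumulant generating function and take $f_r=e^{\langle x_r,X\rangle}$. The left side is $\prod_r\E_\theta f_r$ times $\exp\{\Psi(\sum_r x_r)-\sum_r\Psi(x_r)\}$. Expanding the exponential gives the right side. Differentiating at $x_r=0$ gives the formula for polynomials.

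(i) Take $n$ even and $f_r=f-\E_\theta f$, so that only terms with all $k_r\ge1$ remain. For $l\ge2$ and nonnegative functions $G_r$ of nonempty lists $\mathbf y_r$ of fixed lengths,
\begin{equation}\label{eq:schur}
\sum_{\mathbf y_1,\dots,\mathbf y_l}|\kappa(X_{\mathbf y_1},\dots,X_{\mathbf y_l})|\prod_rG_r(\mathbf y_r)\le K_n\prod_r|G_r| .
\end{equation}
To see this, bound $G_r(\mathbf y_r)$ by $|G_r|$ for $r\ge3$, apply the Cauchy--Schwarz inequality to $G_1G_2$, and use \eqref{eq:sum}. Now sum out the blocks of $\pi$ one at a time with \eqref{eq:schur}. Each step replaces the tensors by their Euclidean norms in the variables of that block. So each $\pi$ contributes at most $K_n\prod_r|f^{(k_r)}|$. We used only the boundedness of the sums \eqref{eq:sum}, which also holds for bounded independent variables.

(ii) Take $n=2$. If a block has at least three elements, one list contributes at least two of them. By multilinearity the corresponding sites are distinct. Then \eqref{eq:sum} gives an additional factor $N^{-1/2}$ in \eqref{eq:schur}.

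The partitions into pairs contribute $\sum_k\langle f^{(k)},\Gamma^{\otimes k}f'^{(k)}\rangle/k!$, where $\Gamma$ is the space-time covariance matrix. The tensors are unchanged when $P$ is applied to any spatial index, so we may replace $\Gamma$ by $P\Gamma P$. This matrix is block Toeplitz with blocks $C_k$ and $C_k^\top$. Therefore $\|P\Gamma P-\sigma^2P\|\le\Delta_\theta$, while $\|\Gamma\|\le K$ by \eqref{eq:sum}.
\end{proof}

\section{Key steps and proofs of Theorems \ref{thm:rate} and \ref{thm:sharp}}\label{sec:key}

As in \citet{CLO}, we separate the fluctuations of the graph from those of the trajectory.

\begin{proposition}\label{prop:env}
With $\gamma_0,\gamma_1$ as in \eqref{eq:gamma}, each of the following is $O_*(1/N)$:
\[
\overline{m^N}-m,\qquad u^\top A^k\Sigma u-\gamma_k\ \ (k=0,1),\qquad |g|^2-|\beta|^2,\qquad \|C_1+gg^\top\|_F^2-|g|^4-\sigma^4\tau .
\]
The variable $|\beta|^2-c\tau$ is centered, is $O_*(N^{-1/2})$, and has variance $2c^2\tau^2/N+O(N^{-2})$. Moreover $\Delta_\theta=O_*(N^{-1/4})$.
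\end{proposition}

\begin{proposition}\label{prop:time}
Let $\mathring v=\hat v-\E_\theta\hat v$ and $\mathring e=\hat e-\E_\theta\hat e$. Then
\begin{align*}
\hat m&=\overline{m^N}+O_*(T^{-1/2}),&\hat\gamma_k&=u^\top A^k\Sigma u+O_*(T^{-1/2}),\\
\E_\theta\hat v&=|g|^2+O_*(T^{-1}),&\E_\theta\hat e&=\|C_1+gg^\top\|_F^2+O_*(T^{-1}),\\
\mathring v&=O_*(\sqrt N/T+T^{-1/2}),&\mathring e&=O_*(N/T+T^{-1/2}).
\end{align*}
If $N,T\to\infty$ and $T/N^2\to0$, then, uniformly in the parameters and the partition,
\[
\E\mathring v^2\sim\frac{2\sigma^4N}{T^2}+\frac{4\sigma^2c\tau}T,\qquad \E\mathring e^2\sim\frac{2\sigma^8N^2}{T^2},\qquad \mathrm{Corr}(\mathring v,\mathring e)\to0 .
\]
\end{proposition}

\begin{proposition}\label{prop:long}
Let $\bar\theta=N^{-2}\sum_{i,j}\theta_{ij}$. If $N\to\infty$ and $T/N^2\to\infty$, there is an estimator $p^\star$ such that $N^2\,\E(p^\star-\bar\theta)^2\to0$, uniformly in the parameters and the partition.
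\end{proposition}

For the lower bounds, fix an interior point $(\mu,\lambda_0,p_0)$ of $\K$ and put $b=(1-\lambda_0)p_0$. Choose a closed interval $\mathcal J$ centered at $p_0$ on which the curve $p\mapsto(\mu,1-b/p,p)$ stays in $\K$. The quantities $b,m,\sigma,c$ are constant along this curve. Let $\mathbf P_p$ be the corresponding law of $(X_1,\dots,X_T)$, averaged over $\theta$.

Let $m_\star$ be $m_+$ if $r_+\ge1/2$ and $m_-$ otherwise, and set $\tilde N=\sum_j\tilde m_j/m_\star\asymp N$. The Hellinger distance is defined by $H^2=\int(\sqrt{dP}-\sqrt{dP'})^2$. It satisfies $H^2/2\le d_{\rm TV}\le H$.

\begin{proposition}\label{prop:hell}
Let $\sqrt N\le T\le N^2$ and $p,p'\in\mathcal J\cap(p_0+\Z/\tilde N)$. Evaluate $\I$ and $a$ at $p_0$. As $N\to\infty$,
\[
H(\mathbf P_p,\mathbf P_{p'})\le K\,\I^{1/2}|p-p'|+o(1),
\]
uniformly in $T$, $p$, $p'$ and the partition. Under the assumptions of Theorem~\ref{thm:sharp}, if $p,p'\to p_0$, then $K$ can be replaced by any constant larger than $1/(2a^2)$.
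\end{proposition}

\begin{proof}[Proof of the upper bounds]
By Propositions~\ref{prop:env} and~\ref{prop:time},
\[
(\hat m,\hat\gamma_0,\hat\gamma_1)=(m,\gamma_0,\gamma_1)+O_*(\psi_0).
\]
The formulas for $\hat\sigma^2,\hat b,\hat r_\pm,\hat c,\hat\mu$ return the true values at $(m,\gamma_0,\gamma_1)$. They have bounded derivatives in a ball of fixed radius around this point. The statistics leave the ball with probability at most $K_n\psi_0^n$ for every $n$. This proves the assertion about $\hat\mu$ and $\hat r_+$.

For $\hat p$ and $\hat\lambda$ we may assume $T\ge\sqrt N$. Put $\psi_1=\sqrt N/T+N^{-1/2}$. Then $\psi_1\asymp\I_1^{-1/2}$, $\psi\le\psi_1$ and $\psi_1^2\le K\psi$. We work on the event that $(\hat m,\hat\gamma_0,\hat\gamma_1,\hat v)$ is within a small fixed distance of $(m,\gamma_0,\gamma_1,c\tau)$. The indicator of its complement is $O_*(\psi_1^3)$, hence $O_*(\psi_1\psi)$. Define
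\[
\mathcal E_1=\frac{\mathring v+|\beta|^2-c\tau}{c},\qquad \mathcal E_2=\frac{\mathring e}{\sigma^4},\qquad \mathcal E=\frac{\I_1\mathcal E_1+\I_2\mathcal E_2}{\I}.
\]
Since $\hat v^2-|g|^4=O_*(\sqrt N/T+T^{-1/2})$, the two propositions give, for $k=1,2$,
\[
\mathcal E_k=O_*(\psi_0+\I_k^{-1/2}),\qquad \hat\tau_k-\tau=\mathcal E_k+O_*(\psi_0+\psi_1\I_k^{-1/2}).
\]
The weight of $\hat\tau_k$ in $\hat\tau$ is $(\I_k/\I)(1+O_*(\psi_1))$. Moreover $(\I_k/\I)\I_k^{-1/2}\le\I^{-1/2}\le K\psi$. It follows that $\mathcal E=O_*(\psi)$ and $\hat\tau-\tau=\mathcal E+O_*(\psi_0+\psi_1\psi)$.

The event that $|\hat\tau-\tau|$ exceeds a small constant has an indicator that is $O_*(\psi^2)$. Outside it we apply Taylor's formula to \eqref{eq:inv}. Since the outputs are bounded, we obtain on the whole probability space $\hat\lambda-\lambda=O_*(\psi)$ and
\begin{equation}\label{eq:expansion}
\hat p-p=-\mathcal E/a^2+O_*(\psi_0+\psi_1\psi).
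\end{equation}
This proves Theorem~\ref{thm:rate}(i).

Under the assumptions of Theorem~\ref{thm:sharp} with $T/N^2\to0$, we have $\psi_0=o(\psi)$ and $\psi_1\to0$. The variables $\mathring v$ and $\mathring e$ are uncorrelated with functions of $\theta$. Hence $\E\mathcal E_k^2\sim1/\I_k$, and the correlation of $\mathcal E_1$ and $\mathcal E_2$ tends to $0$. Therefore $\E\mathcal E^2\sim1/\I$, and \eqref{eq:expansion} gives $\E(\hat p-p)^2\sim1/(a^4\I)\sim V$, uniformly on $\K$.

If $T/N^2\to\infty$, then $V\sim p(1-p)/N^2=\var\bar\theta$, and Proposition~\ref{prop:long} applies.
\end{proof}

\begin{proof}[Proof of the lower bounds]
Suppose that two parameters give laws at Hellinger distance at most $1/3$. Under one of them, any estimator errs by at least $|p-p'|/2$ with probability at least $1/3$. So for Theorem~\ref{thm:rate}(ii) it suffices to find such a pair with $|p-p'|\ge\psi/K$.

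If $\mu$ and $\lambda$ are fixed, the sample is a randomization of $\theta$. The Hellinger distance is then at most
\begin{equation}\label{eq:oracle}
\frac12\Big|\int_p^{p'}\frac{N\,dx}{\sqrt{x(1-x)}}\Big| .
\end{equation}
This gives a suitable pair whenever $N\psi$ is below any fixed constant, in particular if $T\ge N^2$ or if $N$ is bounded.

Now suppose that $N\psi$ is large and $\sqrt N\le T\le N^2$. Then $\I^{-1/2}\asymp\psi$, and the mesh $1/\tilde N$ is small compared with $\psi$. Proposition~\ref{prop:hell} gives a suitable pair. For $T<\sqrt N$, use the pair found for $\lceil\sqrt N\rceil$ observations. This proves Theorem~\ref{thm:rate}(ii).

For the exact constant we use a discrete Hellinger form of the van Trees inequality; compare \citet{TK}. Let $p_k=p_0+k\Delta$. For $|k|\le M$, let $f_k$ be the probability mass function of the sample under a parameter with density $p_k$. Let $\bar H$ bound the Hellinger distances between consecutive $f_k$. Put
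\[
\omega_k=M^{-1/2}\cos\Big(\frac{\pi k}{2M}\Big)1_{|k|\le M},\qquad F_k=\omega_k\sqrt{f_k}.
\]
Then $\sum_k\omega_k^2=1$ and $\sum_k(\omega_{k+1}-\omega_k)^2\le9/M^2$. Let $\mathsf r^2$ be the largest quadratic risk of $\tilde p$ at these parameters. Summation by parts and the Cauchy--Schwarz inequality give
\[
\Delta=\sum_k\int(\tilde p-p_k)(F_{k+1}+F_k)(F_{k+1}-F_k)\le(2\mathsf r+\Delta)\Big(\bar H+\frac3M\Big).
\]
Fix $M$ and $\iota>0$, and take $\Delta\sim\iota\sqrt V$, with $V$ evaluated at $(\mu,\lambda_0,p_0)$. If $T/N^2\to0$, then $N\sqrt V\to\infty$, so we can take $\Delta\in\Z/\tilde N$ and use Proposition~\ref{prop:hell}. If $T/N^2\to\infty$, we fix $\mu$ and $\lambda$ and use \eqref{eq:oracle}. In both cases $\limsup\bar H\le\iota/2$, so
\[
\liminf\frac{\mathsf r}{\sqrt V}\ge\frac{\iota}{\iota+6/M}-\frac\iota2 .
\]
The values of $V$ at the $2M+1$ parameters are asymptotically equivalent. Let $M\to\infty$ and then $\iota\to0$.
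\end{proof}

\appendix

\section{Study of the random environment}\label{app:env}

We prove Proposition~\ref{prop:env}.

\medskip\noindent\emph{Step 1: polynomials in $W$.}
The $h_i$ are i.i.d., centered and $O_*(\sqrt N)$. They satisfy $\E h_i^2=c\tau N$ and $\var h_i^2=2c^2\tau^2N^2+O(N)$. This gives the assertions about $|\beta|^2$. Standard moment bounds for independent sums also give, for $x,y\in\{u,\tilde u\}$,
\[
|\beta|=O_*(1),\qquad \sum_i\beta_i^4=O_*(N^{-1}),\qquad \langle x,\beta\rangle=O_*(N^{-1/2}),\qquad x^\top Wy=O_*(N^{-1}).
\]
We claim that
\begin{equation}\label{eq:cubic}
\beta^\top W\beta=O_*(N^{-1}).
\end{equation}
In the variables $\zeta_{ij}=NW_{ij}$, the polynomial $N^3\beta^\top W\beta$ is a sum of the $N^4$ monomials $\zeta_{ik}\zeta_{ij}\zeta_{jl}$ with bounded coefficients. Its mean is $O(N)$, and so is each of the $N^2$ entries of its expected gradient. Its expected Hessian is zero, and its third derivative has norm $O(N^2)$. Lemma~\ref{lem:poly}(i) gives \eqref{eq:cubic}.

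\medskip\noindent\emph{Step 2: the means.}
By \eqref{eq:lin}, the vector $d=m^N-m1_N$ satisfies $d=Ad+\beta$. Hence $|d|=O_*(1)$ and
\[
(1-b\rho)\langle\tilde u,d\rangle=\langle\tilde u,Wd+\beta\rangle=O_*(N^{-1/2}).
\]
It follows that $|d-\beta|$, $\langle u,d\rangle$ and $|g-\beta|$ are all $O_*(N^{-1/2})$. In particular $\overline{m^N}-m=O_*(N^{-1})$. Since $g=P\beta+PWd$,
\[
|g|^2=|\beta|^2+2\beta^\top W\beta+O_*(N^{-1})=|\beta|^2+O_*(N^{-1}).
\]

\noindent\emph{Step 3: the covariance matrix.}
As in \citet{CO}, we use a Stein equation. Here it reads
\begin{equation}\label{eq:stein}
\Sigma=A\Sigma A^\top+D,\qquad D=\mathrm{diag}\big(\E_\theta[q_i(X_0)(1-q_i(X_0))]\big).
\end{equation}
It implies $K^{-1}\Id\preceq\Sigma\preceq K\,\Id$. The diagonal entries of $A\Sigma A^\top$ are at most $K/N$. Hence the diagonal matrix $\Theta=D-\sigma^2\Id$ has entries $\Theta_i=(1-2m)d_i-d_i^2+O(1/N)$. By Steps 1 and 2,
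\begin{equation}\label{eq:Theta}
\sum_i\Theta_i,\quad \sum_i\chi_i\Theta_i,\quad \sum_i\Theta_i^2\ \text{ are }O_*(1),\qquad \sum_i(\Theta_i^4+g_i^4)=O_*(N^{-1}).
\end{equation}
Since $PA=PW$, we have $C_0-\sigma^2P=P(\Theta+W\Sigma W^\top)P$, and $\|C_k\|\le Ka^{k-1}\|W\|$ for $k\ge1$. Thus $\Delta_\theta=O_*(N^{-1/4})$.

Let $A_0=bu\tilde u^\top$, $\nu=b^2/(1-b^2\rho^2)$ and $\Sigma_0=\sigma^2(\Id+\nu uu^\top)$. Put
\[
R=\Theta+A_0\Sigma W^\top+W\Sigma A_0^\top+W\Sigma W^\top .
\]
Equation \eqref{eq:stein} becomes $\Sigma=\sigma^2\Id+R+b^2(\tilde u^\top\Sigma\tilde u)uu^\top$. Solving for $\tilde u^\top\Sigma\tilde u$ gives
\[
\Sigma=\Sigma_0+R+\nu(\tilde u^\top R\tilde u)uu^\top .
\]
Let $x,y\in\{u,\tilde u\}$. Since $|Ry|=O_*(N^{-1/2})$, we have $|\Sigma y-\Sigma_0y|=O_*(N^{-1/2})$. The vector $\Sigma_0y$ is a bounded combination of $u$ and $\tilde u$, so $x^\top W\Sigma y=O_*(N^{-1})$. With \eqref{eq:Theta}, this yields $x^\top Ry=O_*(N^{-1})$. Hence $x^\top\Sigma y=x^\top\Sigma_0y+O_*(N^{-1})$. This proves the assertions about $u^\top\Sigma u$ and $u^\top A\Sigma u=b\,\tilde u^\top\Sigma u+u^\top W\Sigma u$.

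\medskip\noindent\emph{Step 4: the lagged covariances.}
We have $C_1=PW\Sigma P$ and
\[
\|C_1+gg^\top\|_F^2-|g|^4=\|C_1\|_F^2+2g^\top W\Sigma g .
\]
By \eqref{eq:stein} and \eqref{eq:Theta}, the vector $\Sigma g-\sigma^2g=\Theta g+A\Sigma W^\top g$ has norm $O_*(N^{-1/2})$. So $g^\top W\Sigma g=\sigma^2\beta^\top W\beta+O_*(N^{-1})$, which is $O_*(N^{-1})$ by \eqref{eq:cubic}.

Removing the two projections changes $\|C_1\|_F^2$ by at most $2\|W\Sigma\|^2=O_*(N^{-1})$. The matrix $\Sigma-D\succeq0$ has trace at most $K$, so $\Sigma^2-D^2$ has bounded trace norm. Hence
\[
\|C_1\|_F^2=\mathrm{tr}(W^\top W\Sigma^2)+O_*(N^{-1})=\sum_j(W^\top W)_{jj}(\sigma^2+\Theta_j)^2+O_*(N^{-1}).
\]
The variables $(W^\top W)_{jj}-\tau/N$ are independent, centered and $O_*(N^{-3/2})$. Both their sum and their Euclidean norm are therefore $O_*(N^{-1})$. By \eqref{eq:Theta}, the last sum equals $\sigma^4\tau+O_*(N^{-1})$. \qed

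\section{Temporal convergences}\label{app:time}

We prove Proposition~\ref{prop:time}.

\medskip\noindent\emph{Step 1: the first three statistics.}
Let $U_t=\langle u,Y_t\rangle$. By Lemma~\ref{lem:poly}(i), an average of $U_t$ over $T$ or $T-1$ consecutive times is $O_*(T^{-1/2})$. This handles $\hat m$. It also shows that
\[
\hat\gamma_k=\frac1{T-k}\sum_tU_tU_{t-k}+O_*(T^{-1}).
\]
The quadratic form has conditional mean $u^\top A^k\Sigma u$, zero expected gradient, and a Hessian of norm $O(T^{-1/2})$. Apply Lemma~\ref{lem:poly}(i) again.

\medskip\noindent\emph{Step 2: the means of $\hat v$ and $\hat e$.}
Let $\omega_i=|g_i|+N^{-1/2}$, so that $|\omega|=O_*(1)$. The rows of $P$ have $\ell^1$ norm at most $2$. By Lemma~\ref{lem:cum}, a cumulant of $k\in\{2,3,4\}$ coordinates of $Z$ at distinct times is therefore at most $KN^{-k/2}\alpha^\ell$. Expanding moments in cumulants gives, for $k\le4$ distinct times,
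\begin{equation}\label{eq:omega}
|\E_\theta Z_{i_1,t_1}\cdots Z_{i_k,t_k}|\le K\omega_{i_1}\cdots\omega_{i_k}.
\end{equation}
In the expansion of a covariance, some block joins the two arguments. Hence, for $(s,t)\in\mathcal T$,
\[
|\cov_\theta(Z_{i,s},Z_{i,t})|\le K\alpha^{t-s}\omega_i^2,\qquad
|\cov_\theta(Z_{i,s}Z_{j,s-1},Z_{i,t}Z_{j,t-1})|\le K\alpha^{t-s}\omega_i^2\omega_j^2 .
\]
Sum over $i$ and $j$, and average over $\mathcal T$. Since $\E_\theta Z_t=g$ and $\E_\theta Z_tZ_{t-1}^\top=C_1+gg^\top$, we obtain the formulas for $\E_\theta\hat v$ and $\E_\theta\hat e$.

\medskip\noindent\emph{Step 3: their fluctuations.}
Both statistics are multilinear, and different pairs $(s,t)$ involve different sets of times. Direct differentiation gives
\begin{equation}\label{eq:top}
|\hat v^{(1)}|^2=\frac{4+O(1/T)}T|g|^2,\qquad \frac{|\hat v^{(2)}|^2}{2!}=\frac{N-1}{|\mathcal T|},\qquad \frac{|\hat e^{(4)}|^2}{4!}=\frac{(N-1)^2}{|\mathcal T|}.
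\end{equation}
For the lower derivatives of $\hat e$ we may differentiate in $Z$, since applying $P$ does not increase norms. Write
\[
|\mathcal T|\,\hat e=\sum_{(s,t)\in\mathcal T}\sum_{i,j}Z_{i,s}Z_{i,t}Z_{j,s-1}Z_{j,t-1}.
\]
Choose the factors to be differentiated, and bound the expectation of the others by \eqref{eq:omega}. Up to constants, the squared norms of the resulting tensors are at most the following.
\[
\begin{array}{l|l}
\text{factors differentiated}&\text{squared norm}\\ \hline
\text{three}&T^2N|\omega|^2\\
\text{two, at times }\{s,t\}\text{ or }\{s-1,t-1\}&T^2N|\omega|^4\\
\text{two, at times }\{s,t-1\}\text{ or }\{s-1,t\}&T^2|\omega|^4\\
\text{two, at times }\{s-1,s\}\text{ or }\{t-1,t\}&T^3|\omega|^4\\
\text{one}&T^3|\omega|^6
\end{array}
\]
Since $|\mathcal T|\asymp T^2$, we get $|\hat e^{(k)}|=O_*(\sqrt N/T+T^{-1/2})$ for $k=1,2,3$. Lemma~\ref{lem:poly}(i) now gives the bounds on $\mathring v$ and $\mathring e$.

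If $N,T\to\infty$ and $T/N^2\to0$, these three tensors are negligible compared with $|\hat e^{(4)}|\asymp N/T$. Moreover $\hat v^{(4)}=0$, $|\mathcal T|\sim T^2/2$, $\E|g|^2\to c\tau$ and $\Delta_\theta=O_*(N^{-1/4})$. The three asymptotic statements follow from \eqref{eq:top} and Lemma~\ref{lem:poly}(ii). \qed

\section{Long observation times}\label{app:long}

We prove Proposition~\ref{prop:long}. First, run two copies of the chain with the same $\theta$ and the same uniform random variables, from any two initial states. By \eqref{eq:q}, $\max_i\P_\theta(X_{i,t}\ne X'_{i,t})$ contracts by a factor $a$ at each step. Hence
\begin{equation}\label{eq:couple}
\P_\theta(X_t\ne X'_t)\le Na^t .
\end{equation}

Cut the record into five blocks of length $\lfloor T/5\rfloor$. Let $\hat\Sigma$ be the empirical covariance matrix of the first block, and let $B=\hat\Sigma^{-1}$. Let $\hat\Sigma'$ and $\hat\Sigma''$ be the empirical lag-one covariance matrices of the third and fifth blocks. Each block is centered by its own time average. Define
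\[
p^\circ=\frac{\langle u^\top\hat\Sigma'B,\,u^\top\hat\Sigma''B\rangle}{\langle\hat\Sigma'B,\,\hat\Sigma''B\rangle},\qquad \check p=p^\circ-\frac{1-p^\circ}N,
\]
with Frobenius inner products. Set $\check p=1/2$ if it is undefined.

We show that $N(\check p-\bar\theta)\to0$ in probability. All estimates below are uniform in the parameters and the partition. By \eqref{eq:couple}, we may treat the three blocks as independent given $\theta$.

Let $E=\hat\Sigma-\Sigma$, $E'=\hat\Sigma'-A\Sigma$ and $E''=\hat\Sigma''-A\Sigma$. For a fixed matrix $M$,
\begin{equation}\label{eq:F}
\E_\theta\langle M,E\rangle^2\le K\|M\|_F^2/T,
\end{equation}
and likewise for $E'$ and $E''$. Indeed, Lemma~\ref{lem:poly}(i) gives this bound when the blocks are centered by $m^N$. It also shows that the empirical centering adds a matrix whose Frobenius norm is at most $KN/T\le KT^{-1/2}$ in $L^2$. Applying \eqref{eq:F} entrywise gives
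\[
\E_\theta\|ME\|_F^2\le K\|M\|_F^2N/T .
\]
In particular $\|E\|_F$ and $\|E'\|_F$ tend to $0$ in probability, so $\|B\|=O_\P(1)$.

Let $L$ be $\Id$ or $u^\top$, and put $G=LA\Sigma B=LA-LAEB$. Then
\[
\langle L\hat\Sigma'B,L\hat\Sigma''B\rangle=\|G\|_F^2+\langle G,LE'B\rangle+\langle G+LE'B,LE''B\rangle .
\]
The last two terms are $O_\P(T^{-1/2})$, by independence, \eqref{eq:F} and $\|A\|_F\le1$. The identity $B=\Sigma^{-1}-BE\Sigma^{-1}$ gives
\[
\|G\|_F^2-\|LA\|_F^2=-2\langle LA,LAE\Sigma^{-1}\rangle+2\langle LA\Sigma^{-1}E,LAEB\rangle+\|LAEB\|_F^2 .
\]
The right side is $O_\P(T^{-1/2}+N/T)=o_\P(1/N)$.

Let $\bar\theta_j$ be the mean of column $j$ of $\theta$. Then $\|A\|_F^2=a^2\bar\theta$ and
\[
|u^\top A|^2=\frac{a^2}N\sum_j\bar\theta_j^2=a^2\Big(\bar\theta^2+\frac{p(1-p)}N\Big)+O_\P(N^{-3/2}).
\]
Hence $p^\circ=\bar\theta+(1-p)/N+o_\P(1/N)$, and so $N(\check p-\bar\theta)\to0$ in probability.

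Finally, let $p^\star$ be the projection of $\check p$ onto $[\hat p-M_N/N,\hat p+M_N/N]$. Then
\[
N|p^\star-\bar\theta|\le\min\{N|\check p-\bar\theta|,\,2M_N\}+\big(N|\hat p-\bar\theta|-M_N\big)_+ .
\]
If $M_N\to\infty$ slowly enough, the first term tends to $0$ in $L^2$. So does the second, because $N(\hat p-\bar\theta)=O_*(1)$ by Theorem~\ref{thm:rate}(i), whose proof did not use this appendix. \qed

\section{Proof of Proposition \ref{prop:hell}}\label{app:lower}

\subsection{Comparison with a Gaussian experiment}

For $G\succeq0$, an observation of a vector $y$ with precision $G$ is $\cO(G)=Gy+G^{1/2}\zeta$, where $\zeta$ is an independent standard Gaussian vector. In this subsection there are two hypotheses $\P_0$ and $\P_1$. We write $H(U)$ for the Hellinger distance between the two laws of $U$.

\begin{lemma}\label{lem:compare}
Let $y$ be a random vector and $R$ a random element, with an arbitrary joint law under each hypothesis. Let $B_1,\dots,B_n$ be binary variables such that, under both hypotheses,
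\[
\P_k(B_l=1\mid y,R,B_{<l})=q_l=m+\langle y,\mathbf d_l\rangle .
\]
Here $\mathbf d_l$ is a fixed function of $(R,B_{<l})$. Let $G\succeq0$ be a fixed function of $R$, and let $\sigma_*>0$. Then
\[
H(R,B_1,\dots,B_n)\le H(R,\cO(G))+2\sqrt{2\pi_0}+4n\sqrt{2\pi_1},
\]
where
\[
\pi_0=\max_k\P_k\Big(\sum_l\mathbf d_l\mathbf d_l^\top\not\preceq\sigma_*^2G\Big),\qquad \pi_1=\max_{k,l}\P_k\big(q_l(1-q_l)<\sigma_*^2\big).
\]
\end{lemma}

\begin{proof}
We start from an inequality of \citet{Nish}. Let two laws on $\R$ have densities $f_k$ with respect to a common measure, means $\bar q_k$, standard deviations $s_k$ and affinity $\varrho=\int\sqrt{f_0f_1}$. Then
\begin{equation}\label{eq:nish}
\varrho\,|\bar q_1-\bar q_0|\le(s_0+s_1)\sqrt{1-\varrho^2}.
\end{equation}
Indeed,
\[
\Big|\int(x-\bar q_0)\sqrt{f_0f_1}\Big|=\Big|\int(x-\bar q_0)\sqrt{f_0}\,\big(\sqrt{f_1}-\varrho\sqrt{f_0}\big)\Big|\le s_0\sqrt{1-\varrho^2},
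\]
and the same holds with the indices exchanged. Writing $\bar q_k=\sin^2\vartheta_k$ shows that \eqref{eq:nish} is an equality for Bernoulli laws. So two Bernoulli laws have an affinity at least as large as any two laws with the same means and no larger variances.

Put $G_l=G-\sigma_*^{-2}\sum_{j\le l}\mathbf d_j\mathbf d_j^\top$, and let $\nu$ be the largest $l\le n$ with $G_l\succeq0$. The event $\{\nu\ge l\}$ is determined by $(R,B_{<l})$. We interpolate between the two experiments by
\[
\mathcal H_l=\big(R,B_1,\dots,B_{l\wedge\nu},\cO(G_{l\wedge\nu})\big).
\]
We compare $\mathcal H_l$ with $\mathcal H_{l-1}$. They agree on $\{\nu<l\}$. On $\{\nu\ge l\}$, let $\mathcal C=(R,B_{<l},\cO(G_l))$, so that $\mathcal H_l=(\mathcal C,B_l)$. Let $B'_l=q_l+\sigma_*\zeta'$, where $\zeta'$ is an independent standard normal variable.

Given $(R,B_{<l})$, the statistic $\cO(G_l)+\sigma_*^{-2}\mathbf d_l(B'_l-m)$ is an observation of $y$ with precision $G_{l-1}$. It is sufficient for $y$ in the pair $(\cO(G_l),B'_l)$. Hence replacing $\mathcal H_{l-1}$ by $(\mathcal C,B'_l)$ on $\{\nu\ge l\}$ does not change its Hellinger distance.

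Now condition both hypotheses on the event $\{q_l(1-q_l)\ge\sigma_*^2\}$. This moves each law by at most $\sqrt{2\pi_1}$ in Hellinger distance. Under either conditioned hypothesis, and given $\mathcal C$, the variables $B_l$ and $B'_l$ have the same mean $\bar q$. Moreover
\[
\var(B'_l\mid\mathcal C)=\var(q_l\mid\mathcal C)+\sigma_*^2\le\var(q_l\mid\mathcal C)+\E[q_l(1-q_l)\mid\mathcal C]=\bar q(1-\bar q).
\]
So the conditional affinity of $B_l$ is at least that of $B'_l$. Integrate against the geometric mean of the two laws of $\mathcal C$, and then remove the conditioning. This gives
\[
H(\mathcal H_l)\le H(\mathcal H_{l-1})+4\sqrt{2\pi_1}.
\]
Finally, $\mathcal H_0=(R,\cO(G))$, and $\mathcal H_n$ contains all the $B_l$ except on an event of probability at most $\pi_0$.
\end{proof}

\subsection{The Gaussian experiment for one row}

We parametrize the curve of Proposition~\ref{prop:hell} by $\tau$, and a dot denotes $\partial_\tau$. By \eqref{eq:inv}, $\dot p=-a^{-2}$ and $\dot a=1/b$. We assume $r_+\ge1/2$. Otherwise exchange the labels $+$ and $-$, which play symmetric roles in this subsection. Put
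\[
\epsilon=\frac{T+N}{N^2}\in[N^{-1},2],\qquad \err=\sqrt\epsilon+\sqrt N\epsilon^{3/2}.
\]

Drop the row index, so that $w_j=a\theta_j$ and $h=\sum_j\tilde m_j(w_j-b)$. If $T\le N^{7/4}$, put $\eta=0$. If $T>N^{7/4}$, let $f$ be the fractional part of $\tilde N(p-p_0)$. In that case let $\eta$ be independent of $w$, equal to $f$ with probability $1-f$ and to $f-1$ with probability $f$. Define
\begin{equation}\label{eq:y}
y=(h+am_+\eta,\ w_1,\dots,w_N)\in\R^{1+N}.
\end{equation}
The law of $y$ is continuous and piecewise smooth in $\tau$. On the grid $p_0+\Z/\tilde N$ we have $\eta=0$.

\begin{lemma}\label{lem:row}
Let $G=\epsilon_0\oplus G'$ be a deterministic block diagonal matrix on $\R\times\R^N$ with $0\prec G\preceq C\epsilon\,\Id$. Off the grid, the Fisher information $J$ about $\tau$ in an observation of $y$ with precision $G$ satisfies
\[
\sqrt{2J}\le
\begin{cases}
\big(\min\{\tau^{-1},cN\epsilon_0\}^2+\|G'\|_F^2\big)^{1/2}+K_C\,\err,&T\le N^{7/4},\\[2pt]
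\|G'\|_F+K_C(1+\err),&T>N^{7/4}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Constants may depend on $C$. By duality, $\sqrt J$ is the supremum of $\partial_\tau\E\phi(\cO(G))$ over bounded functions $\phi$ with $\E\phi^2\le1$ at the current value of $\tau$. Fix such a $\phi$, and let $\Phi(y)=\E[\phi\mid y]$. This function is entire. The Hermite expansion of $\phi$ in the Gaussian noise gives
\begin{equation}\label{eq:hermite}
\sum_{k\ge0}\frac1{k!}\,\E\big|(G^{-1/2})^{\otimes k}\nabla^k\Phi(y)\big|^2=\E\phi^2\le1 .
\end{equation}
We shall express $\partial_\tau\E\Phi(y)$ through derivatives of $\Phi$ and simplify the result by discrete integration by parts.

\medskip\noindent\emph{Step 1: differential operators.}
Let $S=\sum_{\mathbf k}S_{\mathbf k}x^{\mathbf k}$ be a power series in $x=(x_0,\dots,x_N)$, whose coefficients may depend on $(w,\eta)$. Put
\[
\cL(S)=\E\big[(S(\partial)\Phi)(y)\big],\qquad \|S\|_t^2=\sum_{\mathbf k}\mathbf k!\,t^{|\mathbf k|}S_{\mathbf k}^2 .
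\]
The exponential of a linear form acts on $\Phi$ as a translation. Write $S=O_\bullet(r)$ if $\|S\|_{C'\epsilon}=O_*(r)$ for every fixed $C'$. The Cauchy--Schwarz inequality and the binomial theorem give $\|SS'\|_t\le\|S\|_{2t}\|S'\|_{2t}$, so these orders multiply. By \eqref{eq:hermite}, $S=O_\bullet(r)$ implies $\cL(S)=O(r)$. For a random scalar $S_0$ and a fixed symmetric matrix $M$, the same identity gives
\begin{equation}\label{eq:quad}
\big|\cL\big(S_0+\tfrac12x^\top Mx\big)\big|^2\le\E S_0^2+\tfrac12\|G^{1/2}MG^{1/2}\|_F^2 .
\end{equation}

Differentiation in $w_j$ corresponds to the linear form $\ell_j=\tilde m_jx_0+x_j$. We also put $x_*=\sum_j\tilde m_jx_j$, which is $O_\bullet(\sqrt{N\epsilon})$.

Call a real entire function $F$ of one variable \emph{regular} if $|F(z)|\le Ke^{K|z|}$ on $\mathbb C$. It may depend on $\eta$. Unless another argument is shown, it is evaluated at $x_0$. We say that it has order $k$ if $F(z)=O(z^k)$ at $0$. In that case Cauchy's estimates show that $F(x_0)$ and $F(\ell_j)$ are $O_\bullet(\epsilon^{k/2})$.

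Suppose that $F_j(0,\cdot)$ and $F_j(a,\cdot)$ are regular of order $k\ge1$ and depend on $j$ only through its population. Put $\bar F_j=\E F_j(w_j,\cdot)$. Then
\begin{equation}\label{eq:D}
\sum_jF_j(w_j,\ell_j)=\sum_j\bar F_j(\tilde m_jx_0)+O_\bullet(\sqrt N\epsilon^{k/2}).
\end{equation}
Indeed, the series $F_j(w_j,\ell_j)-F_j(w_j,\tilde m_jx_0)$ have no monomial in common, so they are orthogonal. In each population, what remains is $\sum_j(\theta_j-p)$ times one regular function of order $k$.

\medskip\noindent\emph{Step 2: one integration by parts.}
For any function $F$,
\begin{equation}\label{eq:ibp}
\E[(\theta_j-p)F(w_j)]=p(1-p)\big(F(a)-F(0)\big).
\end{equation}
If $S$ does not depend on $w$, this gives $\cL((\theta_j-p)S)=p\,\cL((1-\theta_j)(e^{a\ell_j}-1)S)$. Sum over $j\in\mathcal P_\pm$ and use \eqref{eq:D}. With $\Delta_\pm(z)=e^{am_\pm z}-1$, we obtain
\begin{equation}\label{eq:one}
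\cL(r_\pm\Delta_\pm S)=O(r/\sqrt N)\qquad\text{if }S=O_\bullet(r)\text{ does not depend on }w .
\end{equation}
A regular function of order $1$ is a bounded multiple of $\Delta_+$ plus a regular function of order $2$. Therefore
\begin{equation}\label{eq:cross}
\cL(Fx_*)=O(\err)\qquad\text{if $F$ is regular of order }1 .
\end{equation}

Let $\mathfrak I$ be the set of functions $\Delta_+B_++r_-\Delta_-B_-$ with $B_\pm$ regular. We claim that
\begin{equation}\label{eq:four}
N\cL(F)=O(\err)\qquad\text{if $F$ is regular of order $4$, and $F\in\mathfrak I$ or $T\le N^{7/4}$.}
\end{equation}
Suppose first that $F\in\mathfrak I$. Put $U_\pm=\Delta_\pm(z)/z$, and note that $U_+(0)\ge1/K$. Choose a polynomial $B$ of degree at most $2$ such that $B_--BU_+$ has order $3$. Then
\[
F=\Delta_+(B_++r_-BU_-)+r_-\Delta_-(B_--BU_+).
\]
Since $F$ has order $4$, the first bracket also has order $3$. Now \eqref{eq:one} gives $N\cL(F)=O(\sqrt N\epsilon^{3/2})$.

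If $T\le N^{7/4}$, choose a polynomial $B$ of order $3$ such that $F-\Delta_+B$ has order $12$. The term $\Delta_+B$ has just been treated. The remainder contributes $O(N\epsilon^6)=O(N^{-1/2})$. This proves \eqref{eq:four}.

\medskip\noindent\emph{Step 3: two integrations by parts.}
Let $R_j=\tau\tilde m_je^{-w_j\ell_j}(e^{a\ell_j}-1)/a$. By \eqref{eq:ibp}, $\cL(\tilde m_j(w_j-b)S)=\cL(R_jS)$ whenever $S$ does not depend on $w_j$. Apply this to two distinct indices in turn, and sum. For $S\in\{1,x_0\}$ we get
\begin{equation}\label{eq:double}
\cL\Big(\Big[h^2-\sum_j\tilde m_j^2(w_j-b)^2\Big]S\Big)=\cL\Big(\Big[\Big(\sum_jR_j\Big)^2-\sum_jR_j^2\Big]S\Big).
\end{equation}
Applying \eqref{eq:D} to $R_j-\tau\tilde m_j\ell_j$ gives $\sum_jR_j=\tau(N\mathcal R+x_*)+O_\bullet(\sqrt N\epsilon)$, where
\[
\mathcal R(z)=\frac1a\sum_\pm r_\pm m_\pm(1-p+pe^{-am_\pm z})\Delta_\pm(z)=cz+O(z^2).
\]
Note that $\mathcal R\in\mathfrak I$. The bracket on the left of \eqref{eq:double} is $h^2-c\tau N+O_\bullet(\sqrt N)$. The bracket on the right is
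\[
\tau^2N^2\mathcal R^2+2\tau^2N\mathcal Rx_*+O_\bullet(N\epsilon+N^{3/2}\epsilon^{3/2}).
\]
Divide by $\tau^2N$ and use \eqref{eq:cross}. Taking $S=1$ and then $S=x_0$, we obtain
\begin{equation}\label{eq:two}
\frac N{2c}\cL(\mathcal R^2)=\cL(S_0)+O(\err),\qquad N\cL(x_0\mathcal R^2)=O(\err),
\end{equation}
where
\[
S_0=\frac1{2\tau}\Big(\frac{h^2}{c\tau N}-1\Big),\qquad \E S_0^2=\frac1{2\tau^2}+O(N^{-1}).
\]

\noindent\emph{Step 4: the derivative for $T\le N^{7/4}$.}
The derivative in $\tau$ of the moment generating function $1-p+pe^{az}$ of $w_j$ is
\[
Q(z)=\frac{aze^{az}-e^{az}+1}{a^2}=\frac{z^2}2+O(z^3).
\]
By the product rule, the variation of the law of $w$ contributes $\cL(\sum_je^{-w_j\ell_j}Q(\ell_j))$ to $\partial_\tau\E\Phi(y)$. Apply \eqref{eq:D} to $e^{-w_j\ell_j}Q(\ell_j)-\ell_j^2/2$. Then use $\sum_j\ell_j^2=cNx_0^2+2x_0x_*+\sum_{j\ge1}x_j^2$ and \eqref{eq:cross}. The contribution becomes
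\begin{equation}\label{eq:der}
\cL\Big(N\mathcal Q+\frac12\sum_{j\ge1}x_j^2\Big)+O(\err),\qquad \mathcal Q(z)=\sum_\pm r_\pm(1-p+pe^{-am_\pm z})Q(m_\pm z).
\end{equation}

We have $\mathcal Q(z)=cz^2/2+O(z^3)$. Let $F_2$ be either $cz^2/2$ or $\mathcal R^2/(2c)$. For both choices we can write $\mathcal Q=F_2+c_3z\mathcal R^2+F_4$, with $c_3$ bounded and $F_4$ regular of order $4$. By \eqref{eq:four} and \eqref{eq:two}, $\partial_\tau\E\Phi(y)$ is within $O(\err)$ of each of
\[
\cL\Big(\frac{cN}2x_0^2+\frac12\sum_{j\ge1}x_j^2\Big)\qquad\text{and}\qquad \cL\Big(S_0+\frac12\sum_{j\ge1}x_j^2\Big).
\]
The first bound of the lemma follows from \eqref{eq:quad}.

\medskip\noindent\emph{Step 5: the derivative for $T>N^{7/4}$.}
Let $\varsigma=am_+$. Differentiating $\E F(\varsigma\eta)=(1-f)F(\varsigma f)+fF(\varsigma(f-1))$ shows that the law of $\varsigma\eta$ adds to \eqref{eq:der} the term $\cL(N\mathcal Q_\eta+\dot\varsigma\eta x_0)$, where
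\[
\mathcal Q_\eta(z)=\frac{\dot f}N\Big(\varsigma z-e^{\varsigma(f-1-\eta)z}\Delta_+(z)\Big).
\]
The function $\mathcal Q_\eta$ is regular of order $2$, and $\cL(\dot\varsigma\eta x_0)=O(\sqrt\epsilon)$.

Modulo $\mathfrak I$, each exponential in the definition of $\mathcal Q$ can be replaced by $1$. Also $\dot f=-\tilde N/a^2$. Hence, modulo $\mathfrak I$,
\[
\mathcal Q\equiv\frac{r_+m_++r_-m_-}a\,z,\qquad \mathcal Q_\eta\equiv\frac{\dot f\varsigma}N\,z=-\frac{r_+m_++r_-m_-}a\,z .
\]
So $\mathcal Q+\mathcal Q_\eta\in\mathfrak I$. This cancellation is the purpose of $\eta$. We can therefore write
\[
\mathcal Q+\mathcal Q_\eta=(c_2+c_3z)\mathcal R^2+F_4,
\]
where $c_2,c_3$ are bounded functions of $\eta$ and $F_4\in\mathfrak I$ has order $4$. Step 3 remains valid when $S$ is multiplied by a bounded function of $\eta$. With \eqref{eq:four}, it gives $N\cL(\mathcal Q+\mathcal Q_\eta)=O(1+\err)$. The second bound follows from \eqref{eq:der} and \eqref{eq:quad}.
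\end{proof}

\subsection{Conclusion}

\noindent\emph{Step 1: the initial condition.}
Let $n=T+\lceil\log^2N\rceil$, so that $n\sim T$. Start the chain from i.i.d.\ $\mathrm{Ber}(m)$ coordinates, independent of $\theta$, and observe $X_0,\dots,X_n$. By \eqref{eq:couple}, the law of the last $T$ states is within $o(1)$ of $\mathbf P_p$. So it suffices to bound the Hellinger distance for this chain.

Let $y_i=(h_i,w_{i1},\dots,w_{iN})$ and $V_t=X_t-m1_N$. By \eqref{eq:lin},
\[
q_i(X_{t-1})=m+\langle y_i,\mathbf d_t\rangle,\qquad \mathbf d_t=N^{-1}(1,\chi\odot V_{t-1}).
\]
List the $nN$ variables $X_{i,t}$ in order of time. Lemma~\ref{lem:compare} then applies with $y=(y_1,\dots,y_N)$ and a block diagonal precision $\bigoplus_iG_i$. We must choose $\sigma_*$, $R$ and the $G_i$.

\medskip\noindent\emph{Step 2: the conditional variances.}
Put $\xi_0=V_0$ and $\xi_t=X_t-q(X_{t-1})$, so that $V_t=AV_{t-1}+\beta+\xi_t$. Then
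\[
q(X_{t-1})-m1_N=\sum_{k=0}^{t-1}A^k\beta+\sum_{k=1}^tA^k\xi_{t-k}.
\]
For $k\ge1$, the entries of $A^k$ are at most $a^k/N$ in absolute value. Apply Hoeffding's inequality to the $\beta_j$ and Azuma's inequality, site by site, to the second sum. This gives
\begin{equation}\label{eq:qclose}
\P\big(|q_i(X_{t-1})-m|>N^{-1/4}\big)\le KNe^{-\sqrt N/K}.
\end{equation}
Take $\sigma_*^2=\sigma^2-N^{-1/4}$. Since $n\le2N^2$, the last error term in Lemma~\ref{lem:compare} is $o(1)$.

\medskip\noindent\emph{Step 3: the precisions.}
Let $\mathbb V$ and $\Xi$ be the matrices with columns $V_t$ and $\xi_t$, for $0\le t<n$. For a unit vector $z$, the variable $\langle z,\xi_t\rangle$ is conditionally sub-Gaussian. Bernstein's inequality for sub-exponential martingale differences therefore applies to $\sum_t\langle z,\xi_t\rangle^2$. This sum deviates from its compensator by more than $x$ with probability at most $2\exp(-\min\{x^2/n,x\}/K)$. Take a union bound over a $1/4$-net of the sphere with at most $9^N$ points, and use \eqref{eq:qclose}. With probability $1-o(1)$,
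\[
\|\Xi\|^2\le(\sigma^2+N^{-1/4})n+K(\sqrt{nN}+N),\qquad |\beta|\le\sqrt N\|W\|\le K .
\]
On this event, the inequality $\|\mathbb V\|\le a\|\mathbb V\|+\sqrt n|\beta|+\|\Xi\|$ gives $\|\mathbb V\|^2\le K(T+N)$. Also, for $(z_0,z)\in\R\times\R^N$,
\begin{equation}\label{eq:gram}
\sum_{t=1}^n\langle(z_0,z),\mathbf d_t\rangle^2\le N^{-2}\big(\sqrt n\,|z_0|+|\mathbb V^\top(\chi\odot z)|\big)^2 .
\end{equation}

Fix $\iota\in(0,1]$. If $T\le N^{5/4}$, take $R=X_0$ and
\begin{equation}\label{eq:G1}
G_i=\frac{(1+\iota)T}{\sigma^2N^2}\ \oplus\ K_\iota\epsilon\,\Id .
\end{equation}
By \eqref{eq:gram}, $\pi_0=o(1)$ if $K_\iota$ is large enough.

If $T>N^{5/4}$, take $R=(X_0,\hat h)$, where $\hat h_i$ is the first coordinate of $y_i$ plus independent $\mathcal N(0,1/\epsilon)$ noise. Then $\E|\beta-\hat h/N|^2=1/(N\epsilon)\le N^{-1/4}$. For $z$ orthogonal to $u$ and $\hat h$, the recursion for $V_t$ gives
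\[
|\mathbb V^\top z|\le\big(\|\Xi\|+\|W\|\,\|\mathbb V\|+\sqrt n\,|\beta-\hat h/N|\big)|z|\le(\sigma+o(1))\sqrt T\,|z| .
\]
The last inequality holds for all such $z$ with probability $1-o(1)$. Let $\Pi_i$ be the orthogonal projection onto the span of $\chi$, $\chi\odot\hat h$ and the $i$th basis vector. The last vector is included so that $\Pi_i$ does not depend on $\hat h_i$. On the range of $\Pi_i$ we use the bound $\|\mathbb V\|\le K\sqrt T$. By \eqref{eq:gram}, we get $\pi_0=o(1)$ for
\begin{equation}\label{eq:G2}
G_i=K_\iota\epsilon\ \oplus\ \big((1+\iota)\epsilon\,\Id+K_\iota\epsilon\,\Pi_i\big).
\end{equation}

\noindent\emph{Step 4: summing over the rows.}
It remains to bound the Hellinger distance in the Gaussian experiment. Join $p$ to $p'$ by letting the $y_i$ be independent with the law \eqref{eq:y}. This law is the correct one at both endpoints, since they lie on the grid. The distance is at most half the integral, in $\tau$, of the square root of the Fisher information along this path.

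The vector $X_0$ carries no information. In case \eqref{eq:G1} the rows are independent, so their informations add. In case \eqref{eq:G2}, the $\hat h_i$ are independent, and the remaining observations of the rows are independent given $\hat h$. Moreover $\Pi_i$ is independent of $(y_i,\hat h_i)$. By the chain rule, the total information is $\sum_i\E J_i$. Here $J_i$ is the information in one row for the frozen value of $\Pi_i$, with precision $G_i+(\epsilon\oplus0)$.

We now apply Lemma~\ref{lem:row}. In case \eqref{eq:G2} we have $\|G'\|_F\le(1+\iota)\sqrt N\epsilon+K_\iota\epsilon$. The square root of the total information is thus at most
\[
\begin{cases}
(1+\iota)\sqrt{N/2}\,\min\{\tau^{-1},\,cT/(\sigma^2N)\}+K_\iota(1+T/N),&T\le N^{5/4},\\[3pt]
(1+\iota)\big(N/(2\tau^2)+N^2\epsilon^2/2\big)^{1/2}+K_\iota\sqrt\epsilon\,(\sqrt N+N\epsilon),&N^{5/4}<T\le N^{7/4},\\[3pt]
(1+\iota)N\epsilon/\sqrt2+K_\iota(\sqrt N+N\epsilon^{3/2}),&N^{7/4}<T\le N^2 .
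\end{cases}
\]
For $\iota=1$, each line is at most $K\I^{1/2}$. Under the assumptions of Theorem~\ref{thm:sharp}, with $p,p'\to p_0$, each line is at most $(1+\iota+o(1))\I^{1/2}$. Since $|d\tau/dp|=a^2$ and $\iota$ is arbitrary, both assertions of Proposition~\ref{prop:hell} follow. \qed

\end{document}
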